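\documentclass{amsart}

\usepackage[a4paper,hmargin=2.8cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rrn}{\mathbb{R}^{n+1}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\escpr}[1]{\langle#1\rangle}
\newcommand{\Sg}{\Sigma}
\newcommand{\sg}{\sigma}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\indo}{\mathcal{I}_\psi}
\newcommand{\ele}{\mathcal{L}_\psi}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spann}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
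\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetry of stable capillary hypersurfaces]{Rotational symmetry of stable capillary hypersurfaces in balls with radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B\subset\rrn$ be a round ball with an arbitrary rotationally invariant metric and an arbitrary smooth radial weight. For $n\geq 3$ we prove that every compact, connected, two-sided, immersed stable capillary hypersurface with non-empty boundary in $B$ is an embedded disk of revolution. There is no assumption on its symmetry, its topology, the contact angle or the ambient curvature. It follows that local minimizers of the partitioning problem are smooth and rotationally symmetric. For $n=2$ we reach the same conclusion for surfaces of genus zero, and for embedded free boundary surfaces of any genus when the metric is Euclidean and the weight is log-concave. In particular, for all $n\geq 2$, every local minimizer in a Gaussian ball has a disk of revolution as its interior boundary.
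\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the \emph{partitioning problem} for a round ball $B\subset\rrn$ one tries to split $B$ into two pieces of given volumes by an interface of least area. The solutions are the equatorial disks and the spherical caps orthogonal to $\ptl B$, as can be seen by symmetrization. This tool compares a set with distant competitors, so it does not apply to interfaces which only minimize up to second order. These are the \emph{stable free boundary hypersurfaces} or, if a wetting energy prescribes a contact angle $\theta\in(0,\pi)$, the \emph{stable capillary hypersurfaces}. Their study was initiated by Ros and Vergasta~\cite{ros-vergasta} and by Ros and Souam~\cite{ros-souam}. Nunes~\cite{nunes} and Barbosa~\cite{barbosa} settled the case of free boundary surfaces, and Wang and Xia~\cite{wang-xia} proved that stable capillary hypersurfaces in geodesic balls of space forms are always totally umbilical.

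Suppose now that $B$ carries an $SO(n+1)$-invariant metric, and that area and volume are weighted by a radial function $e^\psi$. The variational theory in this setting is due to Castro and Rosales~\cite{castro-rosales} and to Li and Xiong~\cite{li-xiong}, who also obtained instability criteria for certain radial weights. Even for the Gaussian weight the minimizers are not umbilical in general, and no explicit candidates are known. The natural goal is then to determine the symmetry and the topology of stable hypersurfaces. In this direction Rosales~\cite[Thm.~3.6]{rosales} proved that a stable capillary hypersurface is a topological disk \emph{provided it is symmetric about a line through the center}. He obtained this symmetry from stability only for surfaces of genus zero, under the condition $\ric_\psi\geq 0$ on the Bakry-\'Emery-Ricci tensor~\cite[Thm.~3.9]{rosales}.

The other classification results that we know of concern particular metrics and weights. For hypersurfaces without boundary, McGonagle and Ross~\cite{mcgonagle-ross} treated the Gaussian weight, and recently Bai and Xia~\cite{bai-xia} treated the weight $e^{\|x\|^2/4}$. There are also Alexandrov type theorems for closed embedded hypersurfaces under structural conditions on the ambient space, see \cite{bai-xia2} and \cite{johne-silini}. In all these results the conclusion is that the hypersurface is umbilical.

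Our main result shows that, for $n\geq 3$, the symmetry assumed in \cite{rosales} is a consequence of stability. In Theorem~\ref{th:main} we prove the following:
\begin{quotation}
``\emph{Let $n\geq 3$. For any $SO(n+1)$-invariant metric, any radial weight and any contact angle, a compact, connected, two-sided, immersed stable capillary hypersurface in $B$ is embedded and symmetric about a line through the center. It is a disk if its boundary is non-empty, and a sphere otherwise}''.
\end{quotation}
We also show that the distance to the center is strictly monotone along the generating curve, unless the hypersurface is a centered sphere. The case of empty boundary appears to be new even without a weight. For instance, it implies that compact connected stable constant mean curvature hypersurfaces of $\sph^n\times\rr$, $n\geq 3$, are slices or rotational spheres (Corollary~\ref{cor:warped}). For $\sph^2\times\rr$ this is a theorem of Souam~\cite{souam}, and the stability of the rotational spheres in higher dimension was studied by de Lima, Elbert and Nelli~\cite{lima-elbert-nelli}.

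Let us explain the proof. Given a line $L$ through the center, the orbits of the rotations about $L$ are round $(n-1)$-spheres. We deform the hypersurface $\Sg$ by $n$ Lipschitz vector fields which are tangent to these orbits and restrict to conformal gradient fields on them. The normal components $u_i$ of these fields have pointwise the same sum of squares as the Jacobi functions induced by the rotations about $L$. When the index forms of the two families are compared, all the terms involving curvature, weight or contact angle cancel. What remains is the identity
\[
\sum_{i=1}^n\indo(u_i,u_i)=-\int_\Sg\tau^2\,(n-3+\tau^2)\,da_\psi,
\]
where $\tau$ is the length of the component of the unit normal tangent to the orbits. Next, the mean values of the $u_i$ define an \emph{even} tangent vector field on the sphere of directions of $L$, and such a field has a zero. For the corresponding line all the $u_i$ are admissible in the stability inequality, and so $\tau=0$.

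Summing the second variation over conformal fields is an idea that goes back to Lawson and Simons~\cite{lawson-simons}. Li and Xiong~\cite{li-xiong2} used conformal fields of the ball to prove instability when a certain center of mass is at the origin. Balancing test functions by a topological argument is in the spirit of Hersch~\cite{hersch}, and arguments of Borsuk-Ulam type were used to prove symmetry in semilinear and variational problems by Pacella and Weth~\cite{pacella-weth} and Mari\c{s}~\cite{maris}. Once the symmetry is known, we determine the shape of $\Sg$ by refining the nodal domain argument of \cite{rosales}, which has its origin in \cite{ros-vergasta} and \cite{bubble}.

For $n=2$ the identity above has the wrong sign, and our results are less complete. In Theorems~\ref{th:genuszero} and \ref{th:logconcave} we show that
\begin{quotation}
``\emph{For $n=2$ the same conclusion holds if $\Sg$ has genus zero. It holds with no restriction on the genus if the metric is Euclidean, the weight is log-concave, $\Sg$ is embedded and $\theta=\pi/2$}''.
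\end{quotation}
The first assertion only removes the curvature hypothesis from \cite[Thm.~3.9]{rosales}. The second one rests on a weighted version of the stability lemma of Nunes~\cite{nunes}, which we use as in \cite{barbosa} to see that $\Sg$ is star-shaped. We leave open whether stable surfaces of positive genus exist in the remaining cases.

Our symmetry argument allows a small singular set. Hence it applies to \emph{local} minimizers of the partitioning problem, and Theorem~\ref{th:local} gives that
\begin{quotation}
``\emph{For $n\geq 3$, the interior boundary of any local minimizer is smooth. It consists of centered spheres and at most one other component, which is a disk or a sphere of revolution}''.
\end{quotation}
This was proved in \cite[Thm.~4.2]{rosales} for global minimizers whose interior boundary has connected regular part; see also Morgan and Pratelli~\cite{morgan-pratelli} for the symmetry of global minimizers. In a Gaussian ball we obtain exactly one disk, for all $n\geq 2$ (Theorem~\ref{th:gauss}).

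The rest of the paper has three sections. Section~\ref{sec:prelimi} fixes the notation and gathers the tools that we need. Section~\ref{sec:capillary} contains the results about stable capillary hypersurfaces, and Section~\ref{sec:isop} those about the partitioning problem.

\section{Preliminaries}
\label{sec:prelimi}

Here we describe the ambient spaces, recall the basic facts about weighted stability, and record a topological lemma. We always assume $n\geq 2$.

\subsection{Radial balls}
\label{subsec:balls}

We write $x\cdot y$ and $\|x\|$ for the Euclidean product and norm in $\rrn$, and we set $r(x):=\|x\|$. A \emph{radial ball} is a ball $B=\{r<R\}$ together with a smooth $SO(n+1)$-invariant metric $g=\escpr{\cdot\,,\cdot}$ on $\overline{B}$ and a weight $e^\psi$, where $\psi\in C^\infty(\overline{B})$ only depends on $r$. The $g$-norm is denoted by $|\cdot|$. The level sets of $r$ in $B\setminus\{0\}$ are the \emph{centered spheres}. The stabilizer of a point $x\neq 0$ acts irreducibly on $x^\bot$. Therefore $x$ is $g$-orthogonal to $x^\bot$, and on $x^\bot$ the metric $g$ is the Euclidean one multiplied by a positive factor $\varrho(r)^2$. In particular, $g$ is $O(n+1)$-invariant. For $a,b\in\rrn$ we have the \emph{rotation field}
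\[
K_{a,b}(x):=(x\cdot a)\,b-(x\cdot b)\,a,
\]
whose flow preserves $g$, $\psi$ and $\ptl B$.

For $e\in\sph^n$, let $L_e:=\rr e$ and let $G_e\cong SO(n)$ be the group of rotations fixing $e$. We put $y:=x-(x\cdot e)\,e$ and, outside $L_e$, $\xi:=y/\|y\|$. The tangent space at $x\notin L_e$ to the orbit of $G_e$ is $O_x:=\{e,\xi\}^\bot\subset x^\bot$. Its orthogonal complement is $\spann\{e,\xi\}$, both for $g$ and for the Euclidean metric. If $v^O$ is the projection of a vector $v$ onto $O_x$, then
\begin{equation}
\label{eq:orbit}
d\xi(v)=\frac{v^O}{\|y\|},\qquad \escpr{v^O,v'}=\varrho^2\,v^O\cdot v'\quad\text{for all }v,v'\in\rrn.
\end{equation}

Let $\Gamma$ be a compact arc in a half-plane bounded by $L_e$. Suppose that $\Gamma$ starts on $L_e$, that its interior avoids $L_e$, that $r$ is strictly increasing along $\Gamma$, and that $G_e\Gamma$ is a smooth embedded hypersurface. We call $G_e\Gamma$ a \emph{monotone disk} if $\Gamma$ ends on $\ptl B\setminus L_e$, and a \emph{monotone sphere} if $\Gamma$ ends on $L_e\cap B$. These hypersurfaces are homeomorphic to a closed $n$-disk and to $\sph^n$, respectively.

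\subsection{Weighted capillarity and Jacobi functions}
\label{subsec:capillarity}

By a \emph{hypersurface} we mean a smooth two-sided immersion into $\overline{B}$ of an $n$-manifold $\Sg$ whose boundary $\ptl\Sg$, possibly empty, is the preimage of $\ptl B$. We omit the immersion from the notation. Let $N$ be the unit normal, $\sg$ the second fundamental form, and $\nu$ the inner conormal along $\ptl\Sg$. The Riemannian measures of $\Sg$ and $\ptl\Sg$ multiplied by $e^\psi$ are denoted by $da_\psi$ and $dl_\psi$.

The hypersurface is \emph{$\psi$-capillary} if its weighted mean curvature $H_\psi:=-\divv_\Sg N-\escpr{\nabla\psi,N}$ is constant and $\Sg$ meets $\ptl B$ at a constant angle $\theta\in(0,\pi)$. It has \emph{free boundary} if $\theta=\pi/2$ or $\ptl\Sg=\emptyset$. The \emph{index form} is
\begin{equation}
\label{eq:index}
\indo(u,w):=\int_\Sg\big\{\escpr{\nabla_\Sg u,\nabla_\Sg w}-q\,u\,w\big\}\,da_\psi-\int_{\ptl\Sg}\kappa\,u\,w\,dl_\psi.
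\end{equation}
Here $q:=\ric_\psi(N,N)+|\sg|^2$, with $\ric_\psi:=\ric-\nabla^2\psi$, and $\kappa:=(\csc\theta)\,\mathrm{II}(\overline{\nu},\overline{\nu})+(\cot\theta)\,\sg(\nu,\nu)$, where $\mathrm{II}$ is the second fundamental form of $\ptl B$ and $\overline{\nu}$ is the conormal of $\ptl\Sg$ in $\ptl B$, with the sign conventions of \cite[Sect.~3.1]{rosales}. We will only need the value of $\kappa$ for the Euclidean metric and $\theta=\pi/2$, which is $1/R$.

A $\psi$-capillary hypersurface is \emph{$\psi$-stable} if $\indo(u,u)\geq 0$ for every smooth function $u$ with compact support (which may meet $\ptl\Sg$) and $\int_\Sg u\,da_\psi=0$. By approximation, the inequality then holds for Lipschitz functions with these properties. This is the usual second order condition for the weighted capillary energy under a volume constraint, see \cite[Sect.~2.2]{li-xiong}.

The \emph{Jacobi operator} is $\ele w:=\Delta_\Sg w+\escpr{\nabla_\Sg\psi,\nabla_\Sg w}+q\,w$. For $w$ smooth and $u$ Lipschitz with compact support, integration by parts gives
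\begin{equation}
\label{eq:ibp}
\indo(u,w)=-\int_\Sg u\,\ele w\,da_\psi-\int_{\ptl\Sg}u\,\Big(\frac{\ptl w}{\ptl\nu}+\kappa\,w\Big)\,dl_\psi.
\end{equation}
If $H_\psi$ is constant and $X$ is an ambient vector field, then $\ele\escpr{X,N}$ is the derivative of the weighted mean curvature along the flow of $X$, see \cite[Eq.~(3.5)]{castro-rosales}. We take the next result from \cite[Prop.~2.1, Lem.~3.3]{rosales}. Its first part is a local computation and its second part is a Courant type theorem on $\Sg$, so that embeddedness plays no role.

\begin{lemma}
\label{lem:jacobi}
Let $\Sg$ be a $\psi$-capillary hypersurface in a radial ball, and let $w:=\escpr{K_{a,b},N}$.
\begin{itemize}
\item[(i)] We have $\ele w=0$ on $\Sg$ and $\ptl w/\ptl\nu+\kappa\,w=0$ along $\ptl\Sg$.
\item[(ii)] If $\Sg$ is compact, connected and $\psi$-stable, then $\{w\neq 0\}$ has at most two connected components $($nodal domains$)$.
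\end{itemize}
\end{lemma}

Part (i) and \eqref{eq:ibp} give $\indo(\eta^2w,w)=0$ for any Lipschitz function $\eta$ with compact support. Equivalently,
\begin{equation}
\label{eq:cutoff}
\indo(\eta w,\eta w)=\int_\Sg w^2\,|\nabla_\Sg\eta|^2\,da_\psi.
\end{equation}
We will also use two standard facts about a solution of $\ele w=0$. By the strong maximum principle, if $w$ vanishes at an interior point and does not change sign near it, then $w=0$ near that point; this needs no condition on the sign of $q$. By unique continuation~\cite{aronszajn}, if $\Sg$ is connected and $w$ vanishes to infinite order at an interior point, then $w\equiv 0$.

\subsection{Even vector fields on spheres}

The axis of symmetry will be provided by the following elementary fact.

\begin{lemma}
\label{lem:even}
Let $c:\sph^n\to\rrn$ be continuous, with $c(e)\cdot e=0$ and $c(-e)=c(e)$ for all $e$. Then $c$ has a zero.
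\end{lemma}

\begin{proof}
Otherwise $F:=c/\|c\|$ is homotopic to the identity through the maps $e\mapsto(\cos t)\,e+(\sin t)\,F(e)$, so it has degree $1$. But $F$ factors through the double covering $\sph^n\to\rr P^n$, which induces the zero map on $H_n(\,\cdot\,;\mathbb{Z}_2)$. Hence its degree is even, a contradiction.
\end{proof}

\section{Stable capillary hypersurfaces}
\label{sec:capillary}

We first prove that stability implies rotational symmetry when $n\geq 3$. Then we describe the symmetric stable hypersurfaces, and we finish with the case of surfaces.

\subsection{A trace formula and the axis of symmetry}
\label{subsec:trace}

Fix $e\in\sph^n$. For $a\in e^\bot$ we define
\[
X_a:=\|y\|\,a^O=\|y\|\,\big(a-(a\cdot\xi)\,\xi\big)\ \text{ outside }L_e,\qquad X_a:=0\ \text{ on }L_e.
\]
As a function of $y$, this field is positively homogeneous of degree one and smooth for $y\neq 0$. So it is Lipschitz. Given a hypersurface $\Sg$, let $U_e:\Sg\to e^\bot$ be the locally Lipschitz map determined by $U_e\cdot a=\escpr{X_a,N}$ for all $a\in e^\bot$. By \eqref{eq:orbit},
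\begin{equation}
\label{eq:U}
U_e=\varrho^2\,\|y\|\,N^O\ \text{ outside }L_e,\qquad U_e=0\ \text{ on }L_e.
\end{equation}
Thus $U_e(p)$ is bounded and jointly continuous in $(e,p)\in\sph^n\times\Sg$, and $U_{-e}=U_e$. Finally, we set $\tau_e:=|N^O|$ outside $L_e$. Since $n\geq 2$, the points of $\Sg$ lying on $L_e$ form a null set.

\begin{lemma}
\label{lem:trace}
Let $\Sg$ be a $\psi$-capillary hypersurface in a radial ball, $\{a_1,\ldots,a_n\}$ a Euclidean orthonormal basis of $e^\bot$, and $u_i:=U_e\cdot a_i$. For any Lipschitz function $\eta$ with compact support in $\Sg$,
\begin{equation}
\label{eq:trace}
\sum_{i=1}^n\indo(\eta u_i,\eta u_i)=\int_\Sg\|U_e\|^2\,|\nabla_\Sg\eta|^2\,da_\psi-\int_\Sg\eta^2\,\tau_e^2\,(n-3+\tau_e^2)\,da_\psi.
\end{equation}
\end{lemma}

\begin{proof}
Write $U=U_e$, $\tau=\tau_e$, $\xi_i:=\xi\cdot a_i$ and $w_{ij}:=\escpr{K_{a_i,a_j},N}$. Outside $L_e$ we have $K_{a_i,a_j}=\xi_i\,X_{a_j}-\xi_j\,X_{a_i}$, and so $w_{ij}=\xi_i\,u_j-\xi_j\,u_i$. In other words, the functions $w_{ij}$ with $i<j$ are the components of the $2$-vector $\xi\wedge U$. As $\|\xi\|=1$ and $\xi\cdot U=0$, we get
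\begin{equation}
\label{eq:squares}
\sum_{i<j}w_{ij}^2=\|U\|^2=\sum_i u_i^2.
\end{equation}
This also holds on $L_e$, where all these functions vanish.

Now we compare the gradients, at a point outside $L_e$ where $\eta$ is differentiable. Put $W:=\eta\,U$ and denote by a prime the derivative in some tangent direction. We have $\xi\cdot\xi'=0$, $\xi\cdot W=0$ and $\xi\cdot W'=-\xi'\cdot W$. It follows that the $2$-vectors $\xi'\wedge W$ and $\xi\wedge W'$ are orthogonal, and that
\begin{equation}
\label{eq:wedge}
\|(\xi\wedge W)'\|^2=\|W'\|^2+\|\xi'\|^2\,\|W\|^2-2\,(\xi'\cdot W)^2.
\end{equation}
Take a $g$-orthonormal basis $\{E_1,\ldots,E_n\}$ of the tangent space to $\Sg$. Together with $N$ it forms an orthonormal basis of the ambient space, and $\dim O_x=n-1$. Hence $\sum_k|E_k^O|^2=n-1-\tau^2$. From \eqref{eq:orbit} and \eqref{eq:U} we obtain
\begin{gather*}
\|U\|^2=\varrho^2\,\|y\|^2\,\tau^2,\qquad\sum_k\|d\xi(E_k)\|^2=\frac{n-1-\tau^2}{\varrho^2\,\|y\|^2},\\
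\sum_k\big(d\xi(E_k)\cdot U\big)^2=\sum_k\escpr{E_k,N^O}^2=|N^O|^2-\escpr{N,N^O}^2=\tau^2-\tau^4.
\end{gather*}
Since $\tau^2\,(n-1-\tau^2)-2\,(\tau^2-\tau^4)=\tau^2\,(n-3+\tau^2)$, summing \eqref{eq:wedge} over the directions $E_k$ gives
\begin{equation}
\label{eq:gradients}
\sum_{i<j}|\nabla_\Sg(\eta w_{ij})|^2=\sum_i|\nabla_\Sg(\eta u_i)|^2+\eta^2\,\tau^2\,(n-3+\tau^2)
\end{equation}
almost everywhere on $\Sg$.

By \eqref{eq:squares}, the terms of \eqref{eq:index} containing $q$ and $\kappa$ have the same sum for the families $\{\eta w_{ij}\}_{i<j}$ and $\{\eta u_i\}$. Thus \eqref{eq:gradients} yields
\[
\sum_{i<j}\indo(\eta w_{ij},\eta w_{ij})=\sum_i\indo(\eta u_i,\eta u_i)+\int_\Sg\eta^2\,\tau^2\,(n-3+\tau^2)\,da_\psi.
\]
The left hand side equals $\int_\Sg\|U\|^2\,|\nabla_\Sg\eta|^2\,da_\psi$ by \eqref{eq:cutoff} and \eqref{eq:squares}.
\end{proof}

We say that $\Sg$ is \emph{parabolic} if there are Lipschitz functions $\eta_k$ with compact support such that $\eta_k\to 1$ pointwise and $\int_\Sg|\nabla_\Sg\eta_k|^2\,da_\psi\to 0$. A compact hypersurface is parabolic, with $\eta_k\equiv 1$. The general case will be needed in Section~\ref{sec:isop}.

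\begin{theorem}
\label{th:axis}
Let $\Sg$ be a parabolic $\psi$-stable capillary hypersurface, not necessarily connected, in a radial ball of $\rrn$ with $n\geq 3$. Then there is $e\in\sph^n$ such that $K_{a,b}$ is tangent to $\Sg$ for all $a,b\in e^\bot$.
\end{theorem}

\begin{proof}
For each $k$, the map
\[
c_k(e):=\int_\Sg\eta_k\,U_e\,da_\psi\in e^\bot
\]
is continuous and even on $\sph^n$. By Lemma~\ref{lem:even} it vanishes at some $e_k$. For the axis $L_{e_k}$, the $n$ functions $\eta_k u_i$ of Lemma~\ref{lem:trace} have mean zero, and so the left hand side of \eqref{eq:trace} is non-negative. As $n\geq 3$, we deduce
\[
\int_\Sg\eta_k^2\,\tau_{e_k}^4\,da_\psi\leq C\int_\Sg|\nabla_\Sg\eta_k|^2\,da_\psi,
\]
where $C$ is a uniform bound for $\|U_e\|^2$. After passing to a subsequence, $e_k\to e$, and then $\tau_{e_k}\to\tau_e$ pointwise outside $L_e$. Fatou's lemma gives $\tau_e=0$ almost everywhere. Hence $U_e\equiv 0$, and the conclusion follows from \eqref{eq:squares}.
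\end{proof}

\subsection{Classification in radial balls}
\label{subsec:classification}

The next proposition is valid for every $n\geq 2$. Its topological content for embedded hypersurfaces is \cite[Thms.~3.6, 3.8]{rosales}. We add the monotonicity of the generating curve, which also gives embeddedness.

\begin{proposition}
\label{prop:profile}
Let $\Sg$ be a compact, connected, $\psi$-stable capillary hypersurface in a radial ball. Suppose that, for some $e\in\sph^n$, the fields $K_{a,b}$ with $a,b\in e^\bot$ are tangent to $\Sg$. Then $\Sg$ is embedded, and it is a centered sphere, or a monotone disk or sphere about $L_e$.
\end{proposition}

\begin{proof}
These fields are tangent to $\ptl\Sg$ because $\Sg$ is transversal to $\ptl B$. So they generate an isometric action on $\Sg$ of the universal cover of $G_e$, for which the immersion is equivariant. Let $P$ be the set of points of $\Sg$ lying on $L_e$. Each $p\in P$ is fixed by the action, so that $T_p\Sg$ is $G_e$-invariant and therefore equal to $e^\bot$. It follows that $P$ is finite and disjoint from $\ptl\Sg$. In particular, $\Sg^*:=\Sg\setminus P$ and its interior are connected.

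On $\Sg^*$ we have $N\in\spann\{e,\xi\}$. The vector $Z:=(x\cdot e)\,\xi-\|y\|\,e$ spans the orthogonal complement of $x$ in this plane. Hence the zeros of $v:=\escpr{Z,N}$ are the critical points of $r$ on $\Sg^*$. If $v\equiv 0$, then $r$ is constant and $\Sg$ covers a centered sphere. As the latter is simply connected, $\Sg$ coincides with it.

Assume that $v\not\equiv 0$. For a unit vector $a\in e^\bot$ we have $K_{e,a}=(x\cdot e)\,a^O+(a\cdot\xi)\,Z$ outside $L_e$. Thus $w_a:=\escpr{K_{e,a},N}$ satisfies
\[
w_a=(a\cdot\xi)\,v\ \text{ on }\Sg^*,\qquad w_a=0\ \text{ on }P.
\]
The function $v$ is constant on each orbit in $\Sg^*$, whereas $\xi$ maps that orbit onto the unit sphere of $e^\bot$. If $v$ took both signs, then the four sets $\{\pm v>0,\ \pm\,a\cdot\xi>0\}$ would be non-empty. They are open and disjoint, and their union is $\{w_a\neq 0\}$, so this would contradict Lemma~\ref{lem:jacobi} (ii). Therefore $v$ does not change sign. The strong maximum principle for $w_a$ on $\{a\cdot\xi>0\}$, with $a$ arbitrary, shows that the zero set of $v$ is open in $\inte\Sg^*$. Hence $v\neq 0$ on $\inte\Sg^*$. By transversality, also $v\neq 0$ on $\ptl\Sg$. We conclude that $r$ has no critical points in $\Sg^*$.

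Let $p_0$ be a minimum point of $r$ on $\Sg$. It is an interior point, so it belongs to $P$. Near $p_0$ the hypersurface is a $G_e$-invariant graph over a ball of $e^\bot$. An element of the covering group projecting to the identity of $G_e$ acts trivially near $p_0$, and hence on all of $\Sg$. So $G_e$ itself acts on $\Sg$. The preimage in $\Sg$ of a closed half-plane bounded by $L_e$ is a compact $1$-manifold with endpoints in $P\cup\ptl\Sg$, transversal to the orbits in $\Sg^*$. Let $\Gamma$ be its component starting at $p_0$. By the previous paragraph, $r$ is strictly increasing along $\Gamma$. The set $G_e\Gamma$ is compact and open in $\Sg$, and so $G_e\Gamma=\Sg$.

Finally, suppose that $\gamma_1p_1$ and $\gamma_2p_2$ have the same image in $\overline{B}$, where $\gamma_i\in G_e$ and $p_i\in\Gamma$. Then $r(p_1)=r(p_2)$, so that $p_1=p_2$ and $\gamma_2^{-1}\gamma_1$ fixes the image of $p_1$. The stabilizer of this image in $G_e$ is connected and preserves the finite fiber of the immersion over it. Hence it fixes $p_1$, and $\gamma_1p_1=\gamma_2p_2$. So $\Sg$ is embedded, and it is a monotone disk or sphere according to whether $\Gamma$ ends in $\ptl\Sg$ or in $P$.
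\end{proof}

Theorem~\ref{th:axis} and Proposition~\ref{prop:profile} together give our main result.

\begin{theorem}
\label{th:main}
Let $B\subset\rrn$, $n\geq 3$, be a round ball about $0$ with an $SO(n+1)$-invariant metric and a smooth radial weight $e^\psi$. Let $\Sg$ be a compact, connected, two-sided, immersed $\psi$-stable capillary hypersurface in $\overline{B}$, with any contact angle $\theta\in(0,\pi)$. Then $\Sg$ is embedded and symmetric about a line through $0$. If $\ptl\Sg\neq\emptyset$, then $\Sg$ is a monotone disk. If $\ptl\Sg=\emptyset$, then $\Sg$ is a centered sphere or a monotone sphere.
\end{theorem}

\begin{corollary}
\label{cor:warped}
Let $n\geq 3$ and let $I$ be an open interval. Consider $I\times\sph^n$ with a warped metric $dt^2+h(t)^2g_{\sph^n}$ and a weight $e^{\psi(t)}$. Any closed, connected, two-sided, immersed $\psi$-stable hypersurface with constant $H_\psi$ is a slice or an embedded $SO(n)$-invariant sphere.
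\end{corollary}

\begin{proof}
The hypersurface lies in the interior of a compact slab. This slab, with its weight, is equivariantly isometric to a shell inside some radial ball. So Theorem~\ref{th:main} applies.
\end{proof}

\begin{remarks}
(i). The corollary covers $\sph^n\times\rr$ and the Schwarzschild manifolds, as well as $\rrn$ with any smooth radial weight by a direct application of Theorem~\ref{th:main}.

(ii). In a space form, a connected constant mean curvature hypersurface of revolution that meets its axis is totally umbilical. Thus, for $n\geq 3$, Theorem~\ref{th:main} gives another proof of the classification of Wang and Xia~\cite{wang-xia}.
\end{remarks}

\subsection{Results for surfaces}
\label{subsec:surfaces}

When $n=2$ the last term in \eqref{eq:trace} is non-negative, and we need other arguments. For genus zero we use the test function of Ros and Souam~\cite[Thm.~2.2]{ros-souam} and Rosales~\cite[Thm.~3.9]{rosales}. We count its nodal domains by a separation argument, as in Cheng~\cite{cheng}. This avoids any analysis at the boundary, which is where the condition $\ric_\psi\geq 0$ entered in \cite{rosales}.

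\begin{theorem}
\label{th:genuszero}
In any radial ball of $\rr^3$, the conclusions of Theorem~\ref{th:main} hold for every compact, connected, $\psi$-stable capillary surface of genus zero.
\end{theorem}

\begin{proof}
Let $p_0\in\inte\Sg$ be a minimum point of $r$. The line $L_e$ spanned by $N(p_0)$ contains $p_0$. Let $K\neq 0$ be a rotation field vanishing on $L_e$, and set $w:=\escpr{K,N}$. Then $w(p_0)=0$ and $dw(v)=\escpr{\nabla_vK,N}=-\escpr{\nabla_NK,v}=0$ for all $v\in T_{p_0}\Sg$. By Proposition~\ref{prop:profile} it is enough to see that $w\equiv 0$.

Suppose not. Then $w$ has finite order $m\geq 2$ at $p_0$, and its leading Taylor polynomial in normal coordinates is harmonic of degree $m$. So there are four short segments issuing from $p_0$ on which, apart from $p_0$, the signs of $w$ are $+,-,+,-$ in cyclic order. By Lemma~\ref{lem:jacobi} (ii), the sets $\{w>0\}$ and $\{w<0\}$ are connected. Joining the two positive segments inside $\{w>0\}$ we obtain a Jordan curve through $p_0$ contained in $\{w>0\}\cup\{p_0\}$. Since $\Sg$ is homeomorphic to a subset of $\sph^2$, this curve separates the two negative segments. This contradicts that $\{w<0\}$ is connected.
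\end{proof}

For Euclidean balls with log-concave weights, stability forces the genus to be zero in the free boundary case. This follows from the next proposition, which holds for all $n\geq 2$. For constant weight it is contained in the work of Barbosa~\cite{barbosa}, based on \cite{nunes} and \cite{ros-vergasta}.

\begin{proposition}
\label{prop:star}
Suppose that $g$ is the Euclidean metric and that the radial function $\psi$ is concave. Let $\Sg$ be a compact, connected, $\psi$-stable hypersurface with free boundary. Then $\Sg$ is an equatorial disk, or a round sphere, or the support function $s:=x\cdot N$ has no zeros in $\inte\Sg$.
\end{proposition}

\begin{proof}
The tensor $\ric_\psi=-\nabla^2\psi$ has eigenvalue $\alpha:=-\psi''(r)\geq 0$ in the radial direction and $\beta:=-\psi'(r)/r\geq 0$ in the orthogonal ones. Put $\zeta:=\alpha+\beta$. Differentiating the weighted mean curvature along translations and dilations, we find
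\begin{equation}
\label{eq:transl}
\ele(a\cdot N)=\ric_\psi(a,N)\quad(a\in\rrn),\qquad\ele s=\zeta\,s-H_\psi.
\end{equation}
Let $\mu$ be the first eigenvalue of $-\ele+\zeta$, with Dirichlet condition if $\ptl\Sg\neq\emptyset$. Let $f$ be the first eigenfunction, which is positive in $\inte\Sg$, normalized by $\int_\Sg f\,da_\psi=1$. Set $c:=\int_\Sg N\,da_\psi\in\rrn$. The components $N_i-c_if$ of $N-f\,c$ have mean zero. From $\sum_i|\nabla_\Sg N_i|^2=|\sg|^2$, \eqref{eq:ibp} and \eqref{eq:transl} we get
\begin{gather*}
\sum_i\indo(N_i,N_i)=-\int_\Sg\ric_\psi(N,N)\,da_\psi-\frac1R\int_{\ptl\Sg}dl_\psi,\\
\sum_ic_i\,\indo(f,N_i)=-\int_\Sg f\,\ric_\psi(c,N)\,da_\psi,\qquad\indo(f,f)=\int_\Sg(\mu-\zeta)\,f^2\,da_\psi.
\end{gather*}
Adding the stability inequalities for the functions $N_i-c_if$, we arrive at
\begin{equation}
\label{eq:nunes}
\begin{split}
\mu\,\|c\|^2\int_\Sg f^2\,da_\psi&\geq\frac1R\int_{\ptl\Sg}dl_\psi+\int_\Sg\ric_\psi(N-fc,N-fc)\,da_\psi\\
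&\quad+\int_\Sg\big(\zeta\,\|c\|^2-\ric_\psi(c,c)\big)\,f^2\,da_\psi.
\end{split}
\end{equation}
The three terms on the right are non-negative, because $\zeta\,\|c\|^2-\ric_\psi(c,c)\geq\beta\,(c\cdot x)^2/r^2$ for $x\neq 0$.

Suppose first that $\mu>0$, and orient $\Sg$ so that $H_\psi\geq 0$. We have $(-\ele+\zeta)\,s=H_\psi$ on $\Sg$ and $s=0$ on $\ptl\Sg$. As $\mu>0$, the maximum principle gives $s>0$ in $\inte\Sg$ if $H_\psi>0$, and $s\equiv 0$ if $H_\psi=0$. In the latter case the field $-x$ is tangent to $\Sg$ and $N$ is constant along its flow lines. These converge to the finitely many points of $\Sg$ lying at $0$. Hence $N$ takes finitely many values, so it is constant, and $\Sg$ is an equatorial disk.

Suppose now that $\mu\leq 0$. Then the three terms on the right of \eqref{eq:nunes} vanish, and in particular $\ptl\Sg=\emptyset$. Let $p_1$ be a point where $r$ attains its maximum $r_1$ on $\Sg$. If $\beta(r_1)=0$, then $\psi$ is constant on $\{r\leq r_1\}$, and $\Sg$ is a round sphere by the theorem of Barbosa and do Carmo~\cite{barbosa-docarmo} on closed stable constant mean curvature hypersurfaces. If $\beta(r_1)>0$, then $c\cdot x=0$ on $\Sg$ near $p_1$. So $c$ is orthogonal to $x$ and to $T_{p_1}\Sg=x^\bot$, which means that $c=0$. Then $\ric_\psi(N,N)=0$, and so $N$ is radial wherever $\beta>0$. It follows that $\{r=r_1\}$ is open and closed in $\Sg$, and $\Sg$ is a centered sphere.
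\end{proof}

\begin{theorem}
\label{th:logconcave}
In a Euclidean ball of $\rr^3$ with a smooth radial log-concave weight, the conclusions of Theorem~\ref{th:main} hold for every compact, connected, embedded $\psi$-stable surface with free boundary.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:genuszero} it suffices to show that $\Sg$ has genus zero. By Proposition~\ref{prop:star} we may assume that $s>0$ in $\inte\Sg$. The surface separates $B$ into two components, and $N$ points into one of them. A ray from $0$ enters this component at each of its intersections with $\inte\Sg$, so there is at most one such intersection. Thus the radial projection embeds $\inte\Sg$ into $\sph^2$.
\end{proof}

\section{The partitioning problem}
\label{sec:isop}

We now apply the previous results to local minimizers. We begin by recalling what is known about their regularity.

Let $V_\psi$ and $P_\psi$ be the weighted volume and the weighted perimeter relative to a radial ball $B$. A set $E\subset B$ of finite perimeter with $0<V_\psi(E)<V_\psi(B)$ is a \emph{local minimizer} if there is $\delta>0$ such that $P_\psi(E)\leq P_\psi(F)$ whenever $F\subset B$, $V_\psi(F)=V_\psi(E)$ and $V_\psi(E\triangle F)<\delta$. If this holds for all $\delta$, then $E$ is an \emph{isoperimetric region}. The \emph{interior boundary} $\Lambda$ is the closure of the reduced boundary of $E$ in $B$.

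The regularity theory for isoperimetric regions only uses competitors that differ from $E$ in small balls, together with a small variation restoring the volume. Hence it applies to local minimizers. It gives the following facts, for which we refer to \cite{gruter}, \cite{sternberg-zumbrun}, \cite[Sect.~3.10]{morgan}, \cite[Sects.~2.2, 2.3]{milman} and \cite[Part~III]{maggi}.
\begin{itemize}
\item[(R1)] $\Lambda$ is the disjoint union of its regular part $\Sg$, which is a smooth embedded $\psi$-stable hypersurface with free boundary, and a compact singular set $\Sg_0$ with $\mathcal{H}^{n-2}(\Sg_0)=0$. In particular, $\Sg_0=\emptyset$ if $n=2$.
\item[(R2)] The area of $\Sg$ inside any ball of radius $\rho$ is at most $C\rho^n$.
\item[(R3)] At any $p\in\Lambda$, a sequence of blow-ups of $E$ converges to a cone. This cone minimizes the perimeter in the tangent space (in the open tangent half-space if $p\in\ptl B$), and has non-empty boundary there. If $p\in B$ and the cone is a half-space, then $p\in\Sg$.
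\end{itemize}

\begin{theorem}
\label{th:local}
Let $E$ be a local minimizer in a radial ball of $\rrn$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $n\geq 3$;
\item[(b)] $n=2$, the metric is Euclidean and $\psi$ is concave;
\item[(c)] $n=2$ and $E$ is an isoperimetric region.
\end{itemize}
Then $\Lambda$ is a smooth compact hypersurface, symmetric about a line through $0$. At most one of its components is not a centered sphere, and such a component is a monotone disk or a monotone sphere.
\end{theorem}

\begin{proof}
We first prove that $\Sg_0=\emptyset$, for which we may assume $n\geq 3$. As in \cite{sternberg-zumbrun}, cover $\Sg_0$ by finitely many balls centered on $\Sg_0$, with radii $\rho_i<1/k$ such that $\sum_i\rho_i^{n-2}<1/k$. Take functions $\varphi_i$ with values in $[0,1]$ that vanish on the $i$-th ball, equal $1$ outside its double, and satisfy $|\nabla\varphi_i|\leq C/\rho_i$. By (R2), the functions $\eta_k:=\min_i\varphi_i$ show that $\Sg$ is parabolic. Let $e$ be given by Theorem~\ref{th:axis}. For $a,b\in e^\bot$, the field $K_{a,b}$ is tangent almost everywhere to the reduced boundary of $E$, so the distributional derivative of $\chi_E$ along it vanishes in $B$. Therefore $E$ is $G_e$-invariant up to a null set, and $\Sg_0$ is $G_e$-invariant. The orbits outside $L_e$ have dimension $n-1$, and so $\Sg_0\subset L_e$ by (R1).

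We deal with the points $p\in\Lambda\cap L_e$ as in \cite[Thm.~4.2]{rosales}. The cone in (R3) is $G_e$-invariant. Near any regular point off the axis, its boundary is a piece of a round cone about $L_e$, and this is minimal only if it is contained in $e^\bot$. Such points are dense in the boundary of the cone, which thus lies in $e^\bot$. This is impossible if $p\in\ptl B$, since then $e^\bot$ bounds the tangent half-space. So $p\in B$, the cone is a half-space, and $p\in\Sg$. Hence $\Lambda=\Sg$ is smooth and compact.

Next, let $\Sg'$ be a component of $\Sg$ which is not a centered sphere. Then some function $w=\escpr{K_{a,b},N}$ is not identically zero on $\Sg'$. By Lemma~\ref{lem:jacobi} (i), it is an eigenfunction with eigenvalue $0$ for the Robin problem associated to $\indo$ on $\Sg'$. It is not a first eigenfunction, because it vanishes at the interior point where $r$ attains its minimum on $\Sg'$. So $\indo(u,u)<0$ for some $u$ supported on $\Sg'$. Two such components would produce a plane of functions on which $\indo$ is negative definite, and this plane would contain a non-zero function of mean zero. Thus $\Sg'$ is unique if it exists. Since $\Sg'$ is $\psi$-stable, cases (a) and (b) follow from Theorems~\ref{th:main} and \ref{th:logconcave}.

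In case (c) we use the reflection idea of Hsiang, as in \cite{rosales}. By continuity, some plane $\Pi=a^\bot$ bisects the weighted volume of $E$. Let $E_\pm$ be the union of $E\cap\{\pm\,x\cdot a>0\}$ and its mirror image in $\Pi$. Both sets have the same weighted volume as $E$, and $P_\psi(E_\pm)$ is twice the weighted area of $\Sg\cap\{\pm\,x\cdot a>0\}$. So $E_\pm$ are isoperimetric regions, $\Sg\cap\Pi$ has zero area, and $\Sg$ has the same weighted area on both sides of $\Pi$. The other components of $\Sg$ being centered spheres, $\Sg'$ has points on both sides.

Take $p\in\Pi\cap\inte\Sg'$. If $T_p\Sg=\Pi$, then each of $E_\pm$ has density $0$ or $1$ at $p$. By (R1), $p$ is not in their interior boundaries, and so $\Sg\subset\Pi$ near $p$, which is impossible. Thus $\Sg$ is transversal to $\Pi$ at $p$, and the smoothness of the boundary of $E_+$ forces $N(p)\in\Pi$. For $b\in\Pi$ the field $K_{b,a}$ is orthogonal to $\Pi$ along $\Pi$. Hence $w_b:=\escpr{K_{b,a},N}$ vanishes on $\Pi\cap\inte\Sg'$.

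Fix $p'\in\inte\Sg'\setminus\Pi$. As $w_b$ is linear in $b$ and $\dim\Pi=2$, there is $b\neq 0$ with $w_b(p')=0$. Suppose that $w_b\not\equiv 0$ on $\Sg'$. By unique continuation it has a nodal domain on each side of $\Pi$, and by Lemma~\ref{lem:jacobi} (ii) exactly one. Then $w_b$ does not change sign near $p'$, so it vanishes near $p'$ by the strong maximum principle. This contradicts unique continuation. Therefore $K_{b,a}$ is tangent to $\Sg'$, and Proposition~\ref{prop:profile} finishes the proof.
\end{proof}

For the Gaussian weight only one disk remains. For isoperimetric regions, the fact that $\Lambda$ is a disk of revolution is \cite[Thm.~4.5]{rosales}.

\begin{theorem}
\label{th:gauss}
Let $B\subset\rrn$, $n\geq 2$, be a Euclidean ball about $0$ with weight $e^{-r^2/2}$. Let $\Sg$ be a compact $\psi$-stable hypersurface with free boundary, assumed embedded if $n=2$. Then $\Sg$ is a single monotone disk, which is equatorial or a radial graph. In particular, this describes the interior boundary of every local minimizer.
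\end{theorem}

\begin{proof}
Here $\ric_\psi=g$ and $\kappa=1/R$, so the index form is negative on the characteristic function of any component of $\Sg$. Stability then implies that $\Sg$ is connected. By Theorems~\ref{th:main} and \ref{th:logconcave}, $\Sg$ is embedded and symmetric about some line $L_e$. Suppose that $\ptl\Sg=\emptyset$ and take $a\in e^\bot\setminus\{0\}$. The function $u:=a\cdot N$ is not identically zero, and it has mean zero by symmetry. By \eqref{eq:transl} and \eqref{eq:ibp} we get $\indo(u,u)=-\int_\Sg u^2\,da_\psi<0$, a contradiction. Hence $\Sg$ is a monotone disk. If it is not equatorial, then $x\cdot N\neq 0$ in $\inte\Sg$ by Proposition~\ref{prop:star}, and the argument in the proof of Theorem~\ref{th:logconcave} shows that $\inte\Sg$ is a radial graph. The last assertion follows from Theorem~\ref{th:local} and (R1).
\end{proof}

\end{document}
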